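\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\SR}{\textsc{Stable Roommates}\xspace}
\newcommand{\SM}{\textsc{Stable Marriage}\xspace}
\newcommand{\SRB}{\textsc{Min-Block-Pair Stable Roommates}\xspace}
\newcommand{\SRA}{\textsc{Min-Block-Agents Stable Roommates}\xspace}
\newcommand{\ESR}{\textsc{Egalitarian Stable Roommates}\xspace}

\begin{document}
\sloppy

\title{Satisfying almost all roommates\\ in almost single-exponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An instance of \SR need not have a stable matching. Finding a matching with the fewest blocking pairs is NP-hard, hard to approximate, and W[1]-hard with respect to the number~$\beta$ of blocking pairs. As far as we know, the best worst-case bound for $n$ agents has been the $2^{O(n\log n)}$ time needed to try all matchings.

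We solve the problem in $2^{O(n\log\log n)}$ time, even for incomplete preferences with ties, whereas $2^{o(n)}$ time would refute the Exponential Time Hypothesis (ETH). In the exponent, $n$ can be replaced by the size of a largest matching. The same method gives single-exponential algorithms, which are optimal under ETH, for \ESR with ties and for minimizing the number of blocking agents. It rests on the fact that a matching together with its blocking pairs is an exactly stable outcome of a market with quotas, and that such a market has only $2^{O(n)}$ stable outcomes, however large the quotas are.
\end{abstract}

\section{Introduction}

We give exact algorithms for the standard NP-hard variants of \SR whose running times are optimal or nearly optimal under the Exponential Time Hypothesis (ETH). We first recall these variants and what is known about them.

\paragraph*{\SM and \SR.}
In \SR, each of $n$ agents ranks the agents it finds acceptable, and the agents are to be matched in pairs. Two agents \emph{block} a matching if each would rather be with the other than stay as it is. A matching with no blocking pair is \emph{stable}. In the bipartite case, \SM, a stable matching always exists~\cite{GS}. In general there may be none. Existence can be decided in polynomial time if the preferences are strict~\cite{Irving,GI}, and it is NP-complete if they have ties~\cite{Ronn}.

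\paragraph*{Optimization variants.}
If there is no stable matching, one wants a matching that is nearly stable. If there are many, one wants a good one.

\subparagraph*{Matchings with few blocking pairs.}
\SRB asks for a matching with the fewest blocking pairs. Abraham, Bir\'o, and Manlove~\cite{ABM} proved it NP-hard to approximate within $n^{1/2-\varepsilon}$. For strict preferences they decide in $n^{2\beta+O(1)}$ time whether $\beta$ blocking pairs suffice. Short lists do not make the problem easy~\cite{BMM}. Chen, Hermelin, Sorge, and Yedidsion~\cite{CHSY} showed that it is W[1]-hard with respect to~$\beta$ and has no $f(\beta)\,n^{o(\beta)}$-time algorithm under ETH. They also proved the hardness of \SRA, which counts the agents that lie in blocking pairs. Chen, Roy, and Simola~\cite{CRS} ruled out parameterized approximation, and Glitzner and Manlove~\cite{GM} studied the largest number of blocking pairs per agent. The optimum can be linear in~$n$, and then $n^{2\beta}$ is of the same order in the exponent as the number $2^{\Theta(n\log n)}$ of all matchings.

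\subparagraph*{Egalitarian stable matchings.}
\ESR asks for a stable matching that minimizes the sum~$\gamma$ of the ranks that the agents give to their partners. It is NP-hard without ties~\cite{Feder,CIM} and fixed-parameter tractable in~$\gamma$ even with ties~\cite{CHSY}. However, $\gamma$ can be quadratic in~$n$.

\subparagraph*{Exact algorithms and counting.}
Karlin, Oveis Gharan, and Weber~\cite{KOW} proved that an instance without ties has only $2^{O(n)}$ stable matchings. Palmer and P\'alv\"olgyi~\cite{PP} and Kawarabayashi, Wada, and Yoneda~\cite{KWY} lowered the base. Such a bound fails once ties or many blocking pairs are allowed. For \SM with ties and incomplete lists, Adil et al.~\cite{Adil} find a stable matching of size at least~$k$ in $k^{O(k)}+n^{O(1)}$ time. The result closest to ours is the recent single-exponential algorithm of Miyazaki and Tamaki~\cite{MT} for maximum-cardinality stable matching with ties and incomplete lists. We claim no priority for that special case.

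\paragraph*{Our contributions.}
Let $\nu\le n/2$ be the size of a largest matching of mutually acceptable agents. Our main result is the following.

\begin{theorem}\label{thm:main}
\SRB can be solved in $2^{O(\nu\log\log\nu)}\cdot n^{O(1)}$ time, and hence in $2^{O(n\log\log n)}$ time, even for incomplete preferences with ties.
\end{theorem}

Under ETH there is no $2^{o(n)}$-time algorithm (Proposition~\ref{prop:eth}). We do not know whether the factor $\log\log\nu$ is necessary. For the other two problems there is no such gap.

\begin{theorem}\label{thm:variants}
For incomplete preferences with ties, \ESR can be solved in $2^{O(\nu)}\cdot n^{O(1)}$ time and \SRA in $2^{O(n)}$ time. Unless ETH fails, neither can be solved in $2^{o(n)}$ time.
\end{theorem}

We also determine the cost of deciding whether $\beta$ blocking pairs suffice, for $\beta$ up to linear in~$n$. For $\beta\le n$, the exponent $\beta\log n$ of~\cite{ABM} drops to $O(\beta\log(2n/\beta))$.

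\begin{theorem}\label{thm:strict}
For preferences without ties, one can decide in $\binom{n+\beta}{\beta}^{O(1)}\cdot n^{O(1)}$ time whether there is a matching with at most $\beta$ blocking pairs.
\end{theorem}

Proposition~\ref{prop:eth} gives a matching lower bound, from slowly growing~$\beta$ up to $\beta=\Theta(n)$. All algorithms are deterministic and use polynomial space. Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Objective & Previous bound & This paper & Excluded by ETH\\
\midrule
Blocking pairs, ties & $2^{O(n\log n)}$ & $2^{O(\nu\log\log\nu)}$ & $2^{o(n)}$\\
Blocking agents, ties & $2^{O(n\log n)}$ & $2^{O(n)}$ & $2^{o(n)}$\\
Egalitarian cost, ties & $2^{O(n\log n)}$, $\gamma^{O(\gamma)}$~\cite{CHSY} & $2^{O(\nu)}$ & $2^{o(n)}$\\
At most $\beta$ blocking pairs, no ties & $n^{2\beta}$~\cite{ABM} & $\binom{n+\beta}{\beta}^{O(1)}$ & $\binom{n+\beta}{\beta}^{o(1)}$\\
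\bottomrule
\end{tabular}
\caption{Running times up to polynomial factors. The bound $2^{O(n\log n)}$ is exhaustive search.}
\label{tab}
\end{table}

The idea is to guess how many blocking pairs each agent has, but not which ones. Give an agent with $b$ blocking pairs the quota $b+1$. The matching and its blocking pairs then form a stable many-to-many matching, and the number of these is single-exponential in the number of agents, whatever the quotas (Section~\ref{sec:markets}). To show this we use the random-order counting of Palmer and P\'alv\"olgyi~\cite{PP}, in the style of Radhakrishnan~\cite{Rad}, with the classical opposition of interests in place of rotations. With ties, we list cutoffs instead of matchings and finish with a weighted matching computation (Section~\ref{sec:few}). Finally, an optimal matching has $O(\nu\log\nu)$ blocking pairs, so the guess takes $O(\log\log\nu)$ bits for each of $O(\nu)$ agents (Section~\ref{sec:min}).

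\section{Definitions and notations}

An instance consists of a set $V$ of $n$ agents and a simple \emph{acceptability graph} $G=(V,E)$ with $E\ne\emptyset$, whose edges we call \emph{pairs}. Each agent has a weak order on its neighbors, which we also regard as an order on the pairs containing it. The size of a largest matching of~$G$ is~$\nu$. In running times, $\log\log\nu$ is read as~$1$ for small~$\nu$.

Under a matching~$M$, an agent~$v$ \emph{wants} the pair $\{u,v\}$ if $v$ is unmatched or strictly prefers $u$ to its partner. We then also say that $v$ wants~$u$. A pair is \emph{blocking} if both of its agents want it.

A \emph{cost function} assigns an integer to each pair and to each agent. The cost of~$M$ is the total cost of its pairs and of its unmatched agents. The egalitarian cost has this form under each of the conventions for unmatched agents in~\cite{CHSY}, and so does $-|M|$.

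For each agent~$v$ we break ties arbitrarily, once and for all. We call the resulting linear order of its pairs the \emph{list} of~$v$ and denote its length by~$d_v$. Wanting and blocking always refer to the original preferences. Note that the pairs wanted by~$v$ form an initial segment of its list.

A \emph{cutoff vector}~$c$ has an entry $c_v\in\{0,\dots,d_v\}$ for each agent. Under~$c$, agent~$v$ \emph{accepts} the first $c_v$ pairs in its list and \emph{rejects} the others. A pair is \emph{mutual} if both of its agents accept it, and $F(c)$ is the set of mutual pairs. We say that $c$ \emph{covers} a matching~$M$ if every agent accepts all pairs that it wants under~$M$.

\begin{observation}\label{obs:cover}
If $c$ covers $M$, then every blocking pair of~$M$ lies in $F(c)$. Given $c$ and a cost function, one can find in polynomial time a cheapest matching covered by~$c$, or report that there is none.
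\end{observation}

\begin{proof}
The first claim is immediate. Whether $v$ accepts all pairs that it wants depends only on its own partner. Delete each pair that would violate this condition at one of its agents, and require every $v$ with $c_v<d_v$ to be matched. What remains is a weighted matching problem~\cite{Edmonds}.
\end{proof}

\section{Markets with quotas}\label{sec:markets}

A \emph{market} is a simple graph with a list for each agent, in which each agent either has a \emph{quota} $q_v\in\{0,1,2,\dots\}$ or is \emph{pinned} to a fixed cutoff. For an unpinned agent~$v$, let $T_v(c)$ be the smallest $j\ge0$ such that $q_v$ of the first $j$ pairs in its list are accepted by their other agents. If there is no such~$j$, let $T_v(c)=d_v$. For a pinned agent, let $T_v(c)$ be its fixed cutoff. An \emph{equilibrium} is a cutoff vector~$c$ with $T(c)=c$.

For an unpinned agent~$v$, the condition $T_v(c)=c_v$ says that one of the following holds.
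\begin{itemize}
\item[(E1)] $v$ is in exactly $q_v$ mutual pairs, and $c_v$ is the position of the last of them in its list (or $0$ if $q_v=0$). We then call $v$ \emph{saturated}.
\item[(E2)] $v$ is in fewer than $q_v$ mutual pairs, and $c_v=d_v$.
\end{itemize}
This is the usual fixed-point description of stable many-to-many matchings~\cite{Adachi,Fleiner}.

\subsection{Comparing equilibria}

The first lemma is a form of the opposition of interests and of the rural hospitals theorem; see~\cite{BB,IS}. We include a proof because our markets have pinned agents and need not be bipartite.

\begin{lemma}\label{lem:opp}
Let $c$ and $c'$ be equilibria, $P=\{v: c_v>c'_v\}$, and $Q=\{v:c_v<c'_v\}$. Every pair in $F(c)\mathbin{\triangle}F(c')$ has one agent in~$P$ and one in~$Q$. Every agent is in the same number of mutual pairs under $c$ and~$c'$.
\end{lemma}

\begin{proof}
Let $D=F(c)\setminus F(c')$ and $D'=F(c')\setminus F(c)$. For a set $X$ of agents, let $D(X)$ be the number of incidences between $X$ and~$D$, and define $D'(X)$ likewise.

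A pair in~$D$ is rejected under~$c'$ by one of its agents, and that agent is in~$P$. So each pair in~$D$ has at least one agent in~$P$ and at most one in~$Q$. Symmetrically, each pair in~$D'$ has at least one agent in~$Q$ and at most one in~$P$.

An agent $v\in P$ is unpinned and has $c'_v<d_v$, so it is saturated under~$c'$. It is therefore in at least as many pairs of~$D'$ as of~$D$. The reverse holds for agents in~$Q$. Hence
\[
|D|\le D(P)\le D'(P)\le |D'|\le D'(Q)\le D(Q)\le |D|,
\]
and equality holds throughout. This gives the first claim, and also the second claim for agents in $P\cup Q$. The other agents are in no pair of $D\cup D'$.
\end{proof}

\begin{lemma}\label{lem:witness}
Let $e=\{v,w\}$ be mutual in some equilibrium. If two equilibria give $w$ the same cutoff, then $v$ accepts $e$ in both or in neither.
\end{lemma}

\begin{proof}
Suppose that $c_w=c'_w$ and that $v$ accepts $e$ under~$c$ but not under~$c'$. If $w$ accepts~$e$, then $e\in F(c)\setminus F(c')$, and Lemma~\ref{lem:opp} gives $c_w\neq c'_w$, a contradiction. Otherwise both agents reject $e$ under~$c'$. Let $c^0$ be an equilibrium in which $e$ is mutual. Then $e\in F(c^0)\setminus F(c')$, and both of its agents have larger cutoffs in $c^0$ than in~$c'$. This also contradicts Lemma~\ref{lem:opp}.
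\end{proof}

\subsection{Counting and listing equilibria}

The following bound does not depend on the quotas or on the lengths of the lists.

\begin{lemma}\label{lem:count}
Consider a market with $N$ unpinned agents, and let $Y$ be a set of $y\ge1$ of them. The equilibria have at most $(2\mathrm{e}N/y)^{2y}$ distinct restrictions to~$Y$.
\end{lemma}

\begin{proof}
\emph{Witnesses.} Fix an unpinned agent~$v$, and let $p_0<p_1<\dots<p_r$ be the values of $c_v$ over all equilibria. Suppose that $r\ge1$. Then $p_0<d_v$, so $v$ is saturated in some equilibrium, and by Lemma~\ref{lem:opp} in all of them. By~(E1), for $1\le i\le r$ the pair $\{v,w_i\}$ at position~$p_i$ is mutual in some equilibrium. By Lemma~\ref{lem:witness}, the cutoff of~$w_i$ determines whether $c_v\ge p_i$. Both answers occur, so $w_i$ is unpinned. The agents $w_1,\dots,w_r$ are distinct because the graph is simple.

\emph{Revealing the cutoffs.} Let $\mathcal C$ contain one equilibrium for each restriction to~$Y$, and let $\tau=y/N$. Give each unpinned agent an independent uniform time in $[0,1]$. In a first phase, reveal the cutoffs of the agents with time at most~$\tau$, in order of time. In a second phase, reveal those of~$Y$ in a fixed order.

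For $c\in\mathcal C$ and a step~$s$, consider the members of $\mathcal C$ that agree with~$c$ on everything revealed before step~$s$. Let $o_s(c)$ be the number of different values that they show at step~$s$. For fixed times, choosing one of the available values uniformly at each step produces $c$ with probability $\prod_s 1/o_s(c)$. These probabilities sum to~$1$, so concavity of the logarithm gives
\begin{equation}\label{eq:kraft}
\ln|\mathcal C|\le\frac1{|\mathcal C|}\sum_{c\in\mathcal C}\sum_s\ln o_s(c).
\end{equation}

\emph{Averaging over the times.} Fix $c$, and consider a step that reveals an agent~$v$ with $c_v=p_i$. A value $p_j$ with $j>i$ is available only if none of $w_{i+1},\dots,w_j$ has been revealed. A value $p_j$ with $j<i$ is available only if none of $w_{j+1},\dots,w_i$ has been revealed. Suppose that all other agents with time below~$t$ have been revealed. Then the expected number of available values is at most
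\[
1+2\sum_{k\ge1}(1-t)^k\le 2/t,
\]
so its expected logarithm is at most $\ln(2/t)$.

In the first phase we condition on the time~$t$ of~$v$. That phase contributes at most $N\int_0^\tau\ln(2/t)\,dt=y\ln(2\mathrm e/\tau)$ in expectation. In the second phase we take $t=\tau$, and the contribution is at most $y\ln(2/\tau)$. Taking expectations in~\eqref{eq:kraft} gives $\ln|\mathcal C|\le 2y\ln(2\mathrm e/\tau)$.
\end{proof}

\begin{lemma}\label{lem:list}
In a bipartite market, the restrictions of the equilibria to a given set~$Y$ can be listed in polynomial space and in polynomial time per restriction.
\end{lemma}

\begin{proof}
First, one equilibrium can be found in polynomial time. The value $T_v(c)$ depends only on the cutoffs of the other side and does not increase when they do. Start with cutoffs~$0$ on one side, and apply $T$ to the two sides alternately, beginning with the other side. The cutoffs of the first side never decrease and those of the second never increase. So the process reaches a fixed point after polynomially many steps.

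Next, we can test whether prescribed cutoffs on a set $Y'\subseteq Y$ extend to an equilibrium. Pin the unpinned agents of~$Y'$ to their prescribed values, compute an equilibrium~$c'$ of this new market, and check whether $c'$ is an extension as required. Suppose that some extension~$c$ exists. Then $c$ is also an equilibrium of the new market. By Lemma~\ref{lem:opp}, each agent of~$Y'$ has the same mutual pairs under $c$ and~$c'$. Conditions (E1) and~(E2) depend only on an agent's cutoff and its mutual pairs, so $c'$ passes the check.

Now assign cutoffs to the agents of~$Y$ one at a time by depth-first search, entering only branches that pass the test.
\end{proof}

\section{Matchings with few blocking pairs}\label{sec:few}

\subsection{Warm-up: Preferences without ties}

Let $M$ be a matching, $B$ its set of blocking pairs, and $b_v$ the number of pairs of~$B$ that contain~$v$. Let $c_v$ be the position of $v$'s partner in its list, with $c_v=d_v$ if $v$ is unmatched.

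\begin{observation}\label{obs:eq}
If there are no ties, then $F(c)=M\cup B$, and $c$ is an equilibrium of the market on~$G$ with quotas $q_v=b_v+1$.
\end{observation}

\begin{proof}
An agent accepts exactly the pairs that it wants and its pair in~$M$. Hence $F(c)=M\cup B$. Matched agents satisfy~(E1) and unmatched agents satisfy~(E2).
\end{proof}

This already extends the theorem of~\cite{KOW} to almost stable matchings.

\begin{corollary}\label{cor:count}
An instance without ties has at most $(2\mathrm e)^{2n}\binom{n+2\beta}{n}=2^{O(n\log(2+\beta/n))}$ matchings with at most $\beta$ blocking pairs.
\end{corollary}

\begin{proof}
There are $\binom{n+2\beta}{n}$ vectors $b$ with sum at most~$2\beta$. The vectors $b$ and $c$ determine~$M$, which consists of the last mutual pairs of the saturated agents. Apply Lemma~\ref{lem:count} with $Y=V$.
\end{proof}

The exponent has the right order for $\beta\le n^2$. Indeed, take $n/s$ disjoint cliques of even size~$s$. They have at least $(s/\mathrm e)^{n/2}$ perfect matchings, each with fewer than $ns/2$ blocking pairs.

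\begin{proof}[Proof of Theorem~\ref{thm:strict}]
If $M$ has blocking pairs~$B$, then $M$ is stable in $G-B$. Conversely, a stable matching of $G-B$ is blocked in~$G$ only by pairs of~$B$. So it suffices to list candidates for~$B$ and to run Irving's algorithm~\cite{Irving,GI} for each candidate of size at most~$\beta$. We include the empty set and assume from now on that $B\neq\emptyset$.

Try all vectors $b\neq0$ with sum at most~$2\beta$. There are at most $\binom{n+\beta}{\beta}^2$ of them, since each is the sum of two vectors with sum at most~$\beta$. Form the bipartite double cover of~$G$. It has two copies $v^+$ and $v^-$ of each agent and the pairs $\{u^+,v^-\}$ and $\{v^+,u^-\}$ for each $\{u,v\}\in E$. Both copies inherit the list of~$v$ and get the quota $b_v+1$. For the correct~$b$, giving both copies the cutoff~$c_v$ of Observation~\ref{obs:eq} yields an equilibrium.

Let $Y=\{v^+:b_v\ge1\}$ and $y=|Y|$. List the restrictions of the equilibria to~$Y$ by Lemma~\ref{lem:list}. For each one, try all $2^y$ ways to declare some of these agents unmatched. The correct choices tell us which pairs each agent with $b_v\ge1$ wants, and this determines~$B$.

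Put $s=\min\{n,\beta\}$, so that $y\le2s$. By Lemma~\ref{lem:count}, the number of candidates for each~$b$ is at most
\[
2^y\Bigl(\frac{4\mathrm en}{y}\Bigr)^{2y}\le\Bigl(\frac{8\mathrm en}{y}\Bigr)^{2y}\le\Bigl(\frac{4\mathrm en}{s}\Bigr)^{4s}\le\Bigl(1+\frac ns\Bigr)^{16s}\le\binom{n+\beta}{\beta}^{16}.
\]
The second inequality holds because $(8\mathrm en/y)^{y}$ increases for $y\le 8n$. The third uses $4\mathrm er\le(1+r)^4$ for $r\ge1$.
\end{proof}

The reduction of Chen et al.~\cite{CHSY} shows that this running time is optimal up to the constant in the exponent.

\begin{proposition}\label{prop:eth}
Assume ETH. There is an $\varepsilon>0$ such that the following holds for every polynomial-time computable integer function $g$ with $1\le g(N)=o(N)$. No algorithm running in $\binom{n+\beta}{\beta}^{\varepsilon}\cdot n^{O(1)}$ time decides all instances without ties that have $\beta=2\lceil N/g(N)\rceil$ and $n=O(9^{g(N)}N)$ for some~$N$. In particular, \SRB has no $2^{o(n)}$-time algorithm.
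\end{proposition}

\begin{proof}
Under ETH, \textsc{3-Coloring} on graphs with $N$ vertices and $O(N)$ edges needs $2^{\Omega(N)}$ time~\cite{IPZ}. Split the vertices into $k=\lceil N/g\rceil$ groups of size at most $g=g(N)$. We may assume that each group is 3-colorable. For each group, form a class of exactly $3^g$ nodes that represent all its proper colorings, with repetitions if needed. Join two nodes if they are in the same class or if their colorings conflict on an edge. The resulting graph has $O(9^gN)$ nodes and edges. It has an independent set with one node in each class if and only if the input is 3-colorable.

The reduction in~\cite[Theorem~2]{CHSY} turns such an instance, with $k$ classes of equal odd size, into an equivalent roommates instance without ties. It has $\beta=2k$, and its number of agents is linear in the number of nodes and edges. Thus
\[
\ln\binom{n+\beta}{\beta}\le\beta\ln\frac{\mathrm e(n+\beta)}{\beta}=O(N),
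\]
with a constant that does not depend on~$g$, and $n^{O(1)}=2^{o(N)}$. For the last claim, take $g=1$.
\end{proof}

\subsection{Preferences with ties}

With ties, Corollary~\ref{cor:count} is false: if all agents are indifferent, every perfect matching is stable. We therefore list cutoff vectors that cover the matchings we are looking for.

In this subsection the input may also declare some pairs \emph{free}. A free pair may be used in a matching but never counts as blocking. We leave the free pairs out of the lists, and wanting refers to listed pairs only. Observation~\ref{obs:cover} remains valid, and $\nu$ still refers to all of~$G$.

\begin{theorem}\label{thm:cover}
Given an instance with ties and free pairs and an integer $\beta\ge0$, one can list in $(2+\beta/\nu)^{O(\nu)}\cdot n^{O(1)}$ time a family of cutoff vectors such that
\begin{enumerate}
\item each vector has at most $\beta$ mutual pairs, and
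\item each matching with at most $\beta$ blocking pairs is covered by some vector.
\end{enumerate}
Consequently, for any cost function, a cheapest matching among those with at most $\beta$ blocking pairs can be found within the same time.
\end{theorem}

\begin{proof}
The last sentence follows from the rest by Observation~\ref{obs:cover}. Fix a matching~$M$ whose set~$B$ of blocking pairs has size at most~$\beta$. We describe guesses that lead to a vector covering~$M$. The algorithm tries all guesses and discards vectors with more than $\beta$ mutual pairs.

\smallskip\noindent\emph{Phase 1: Selecting $O(\nu)$ agents.}
Let $C$ consist of the $2\nu$ agents of a fixed largest matching of~$G$. Every pair has an agent in~$C$. Let $R$ be the set of agents outside~$C$ that some agent wants under~$M$. Each agent in~$R$ is matched or lies in a blocking pair. No pair has two agents in~$R$, so $|R|\le\nu+\beta$.

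Go through~$C$ in a fixed order. Let $a_u$ be the number of agents outside~$C$ that $u$ wants and that no earlier agent of~$C$ wants. Since $u$ wants an initial segment of its list, these are the first $a_u$ agents in its list that are outside~$C$ and have not been found before. So $R$ is determined by $2\nu$ nonnegative integers with sum at most $\nu+\beta$.

We guess these integers, and then the at most $\nu$ agents of~$R$ that are matched. Let $Z$ consist of these agents and of~$C$. Then $|Z|\le3\nu$, and the number of guesses is at most
\[
\binom{3\nu+\beta}{2\nu}\sum_{i\le\nu}\binom{\nu+\beta}{i}=(2+\beta/\nu)^{O(\nu)}.
\]

\smallskip\noindent\emph{Phase 2: A maximal cutoff vector.}
This phase is only part of the analysis. Let each agent in~$Z$ accept exactly the pairs that it wants, and let each other agent accept its whole list. This vector covers~$M$, and we claim that its mutual pairs are exactly~$B$. For pairs inside~$Z$ this is clear. Any other pair has the form $\{u,v\}$ with $u\in C$ and $v\notin Z$. If it is mutual, then $u$ wants it, so $v\in R\setminus Z$. Thus $v$ is unmatched and the pair is blocking.

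Now increase cutoffs by one at a time, for as long as this creates no new mutual pair, and call the result~$c$. It still covers~$M$ and satisfies $F(c)=B$. For each $u\in Z$ with $c_u<d_u$, let $f_u$ be the pair at position $c_u+1$ in its list. By maximality, the other agent of~$f_u$ accepts~$f_u$.

\smallskip\noindent\emph{Phase 3: Recovering $c$ from an equilibrium.}
Form a bipartite market with an agent $u^+$ for each $u\in Z$ and an agent $v^-$ for each $v\in V$. It has a pair $\{u^+,v^-\}$ for each listed pair $\{u,v\}$ with $u\in Z$, and the lists are inherited. For $v\notin Z$, pin $v^-$ so that it accepts its whole list.

Give $u^+$ the cutoff $\min\{c_u+1,d_u\}$, and let $v^-$ accept the pairs that $v$ accepts under~$c$. Then $\{u^+,v^-\}$ is mutual if and only if $\{u,v\}\in B$ or $\{u,v\}=f_u$. Next, for each $v\in Z$, lower the cutoff of~$v^-$ to the position of its last mutual pair, or to~$0$ if it has none. This does not change the mutual pairs.

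Give $u^+$ the quota $b_u+1$, where $b_u$ is the number of pairs of~$B$ containing~$u$. For $v\in Z$, give $v^-$ its number of mutual pairs as its quota. The cutoffs now form an equilibrium:
\begin{itemize}
\item if $c_u<d_u$, then $u^+$ satisfies~(E1), and its last mutual pair is the copy of~$f_u$;
\item if $c_u=d_u$, then $u^+$ satisfies~(E2);
\item each $v^-$ with $v\in Z$ satisfies~(E1).
\end{itemize}
This equilibrium determines~$c$. If $u^+$ is saturated, then $c_u$ is its cutoff minus one. All other agents~$v$ have $c_v=d_v$.

The market has at most $6\nu$ unpinned agents, and their quotas sum to at most $4\beta+6\nu$. So we can guess the quotas in $\binom{4\beta+12\nu}{6\nu}=(2+\beta/\nu)^{O(\nu)}$ ways. For each guess, Lemmas~\ref{lem:count} and~\ref{lem:list} list all equilibria in $2^{O(\nu)}\cdot n^{O(1)}$ time. We output the cutoff vector determined by each of them.
\end{proof}

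\subsection{Egalitarian cost and blocking agents}

\begin{proof}[Proof of Theorem~\ref{thm:variants}]
For \ESR, apply Theorem~\ref{thm:cover} with $\beta=0$ and the egalitarian cost.

For \SRA, note that all blocking agents of a matching lie in a set~$A$ if and only if all its blocking pairs lie inside~$A$. For each $A\subseteq V$, declare the pairs inside~$A$ free and apply Theorem~\ref{thm:cover} with $\beta=0$. A smallest $A$ for which a matching is found gives an optimal solution. The total time is $2^n\cdot2^{O(\nu)}\cdot n^{O(1)}=2^{O(n)}$.

The lower bounds follow from known reductions of linear size. For \ESR, use the reduction from \textsc{Vertex Cover} on cubic graphs in~\cite{CIM}. For \SRA, use the instances of Proposition~\ref{prop:eth} with $g=1$; the same reduction works for blocking agents~\cite[Corollary~1]{CHSY}.
\end{proof}

With the cost $-|M|$, Theorem~\ref{thm:cover} finds a largest stable matching in $2^{O(\nu)}\cdot n^{O(1)}$ time. A stable matching is maximal and so has size at least $\nu/2$. Hence the dependence $k^{O(k)}$ on the solution size in~\cite{Adil} improves to $2^{O(k)}$.

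\section{Minimizing the number of blocking pairs}\label{sec:min}

For $\beta$ of order~$\nu^2$, Theorem~\ref{thm:cover} only gives the bound $\nu^{O(\nu)}$. We now show that such values are never needed. There are no free pairs in this section.

We use Edmonds' theorem~\cite{Edmonds}. It says that a vector $x\in\mathbb R_{\ge0}^E$ is a convex combination of matchings if and only if the pairs at each agent have total weight at most~$1$ and the pairs inside each odd set~$S$ have total weight at most $(|S|-1)/2$. We let each agent spend its unit of weight along its list, so slowly that no odd set is overloaded.

\begin{lemma}\label{lem:opt}
Every instance has a matching with at most $4\nu(1+\ln 4\nu)$ blocking pairs.
\end{lemma}

\begin{proof}
Let $K=4\nu$ and $\phi(r)=\frac r2\max\{r,1/K\}$. Both $\phi(r)$ and $r-\phi(r)$ are nondecreasing on $[0,1]$, and $\phi(r)\le r/2$. For $x\in[0,1/2]^E$ and a pair~$e$ containing~$v$, define the \emph{remainder}
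\[
r_v(e)=\max\Bigl\{0,\ 1-\sum_{f\text{ before $e$ in the list of }v}x_f\Bigr\}.
\]
By Brouwer's fixed point theorem, there is an $x\in[0,1/2]^E$ such that
\[
x_e=\phi\bigl(\min\{r_u(e),r_v(e)\}\bigr)\qquad\text{for every pair } e=\{u,v\}.
\]
Each pair uses at most half of the remainder of each of its agents. So all remainders are positive, and the total weight $x(v)$ at each agent is less than~$1$. Since $G$ has a vertex cover of size~$2\nu$, the total weight of~$x$ is at most~$2\nu$.

\smallskip\noindent\emph{Odd sets.}
If $|S|>K$, then the weight inside~$S$ is at most $2\nu\le(|S|-1)/2$. Now let $|S|\le K$ and $v\in S$. Let $\rho_j$ be $1$ minus the weight of the first $j$ pairs in $v$'s list that lie inside~$S$. The remainder of~$v$ at the next such pair is at most~$\rho_j$, so $\rho_{j+1}\ge\rho_j-\phi(\rho_j)$.

We claim that $\rho_j\ge1/(j+1)$. This holds for $j=0$. If it holds for~$j$ and there is a further pair inside~$S$, then $j+1\le K$ and
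\[
\rho_{j+1}\ge\frac1{j+1}-\frac1{2(j+1)^2}\ge\frac1{j+2}.
\]
Agent~$v$ has at most $|S|-1$ pairs inside~$S$, so their weight is at most $1-1/|S|$. Summing over $v\in S$ shows that the weight inside~$S$ is at most $(|S|-1)/2$.

By Edmonds' theorem, there is a random matching~$M$ with $\Pr[e\in M]=x_e$ for every pair~$e$. In particular, $\sum_v x(v)\le2\nu$.

\smallskip\noindent\emph{Blocking pairs.}
If $v$ wants~$e$, then no pair before~$e$ in its list belongs to~$M$. The latter event has probability $r_v(e)$. Charge each pair~$e$ to an agent $v\in e$ with the smaller remainder. Then
\[
\Pr[e\text{ is blocking}]\le r_v(e)=\frac{2x_e}{\max\{r_v(e),1/K\}}\le2\int_{r_v(e)-x_e}^{r_v(e)}\frac{dt}{\max\{t,1/K\}}.
\]
For fixed~$v$, the intervals of integration do not overlap and lie in $[1-x(v),1]$. The integrand is nonincreasing, so its average over that interval is at most its average over $[0,1]$, which is $1+\ln K$. Hence $v$ is charged at most $2x(v)(1+\ln K)$. The expected number of blocking pairs is therefore at most $4\nu(1+\ln K)$.
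\end{proof}

The algorithm does not need to compute this fixed point. It uses only the bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:cover} for $\beta=0,1,2,\dots$ until a matching is found. This matching has the fewest blocking pairs. By Lemma~\ref{lem:opt}, the search stops at some $\beta\le4\nu(1+\ln4\nu)$. The total time is
\[
(6+4\ln4\nu)^{O(\nu)}\cdot n^{O(1)}=2^{O(\nu\log\log\nu)}\cdot n^{O(1)}.\qedhere
\]
\end{proof}

Within the same time, Theorem~\ref{thm:cover} finds a matching of least egalitarian cost among those with the fewest blocking pairs.

\section{Conclusion and outlook}

Under ETH, the complexity of \ESR with ties and of \SRA is $2^{\Theta(n)}$. That of \SRB lies between $2^{\Omega(n)}$ and $2^{O(n\log\log n)}$, and it is single-exponential on instances whose optimum is $O(n)$.

The main open question is whether \SRB can always be solved in $2^{O(n)}$ time. By the example after Corollary~\ref{cor:count}, listing all matchings with $O(n\log n)$ blocking pairs cannot achieve this. A better algorithm would probably have to use more about optimal matchings than their number of blocking pairs. We have also made no attempt to optimize the constants in the exponents, and it would be interesting to know how small they can be.

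\end{document}
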